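\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title[Characteristics of Permutation Binomials]{Jacobi Sums and a Quadratic Bound on the Characteristic of Permutation Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Suppose that $X^r(X^s+a)$, with $a\ne0$, permutes $\mathbb F_{p^m}$, and let
$g=\gcd(s,p^m-1)$. Tang and Fan showed that each $g$ allows only finitely many
$p$, and that $p<2^g$ when $6\nmid g$. We prove that $p<g^2$ for all $g$ and $m$.
This extends the best known bound over prime fields to every finite field, and
it is sharp for $g=2,3,6$. For $m\geqslant2$ we obtain the stronger bound
$p=O(g^{3/2})$, the optimal order $p=O(g)$ when $g$ divides $p+1$ or some
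$p^d-1$ with $1\leqslant d<m$, and $p\leqslant g^{1+\delta}$ for almost all $g$.
The number of characteristics belonging to a given $g$ is $O(g)$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $q=p^m$ is a power of a prime $p$, and
\begin{equation}\label{eq:f}
 f(X):=X^r(X^s+a),\qquad g:=\gcd(s,q-1),
\end{equation}
where $r,s\geqslant1$ and $a\in\mathbb F_q^\times$. Following Tang and
Fan~\cite{TF26a}, we denote by $\mathcal P_g$ the set of primes $p$ such that
some binomial~\eqref{eq:f} with this value of $g$ permutes some finite field of
characteristic $p$. They proved that $\mathcal P_g$ is finite. We show that its
elements are bounded by a quadratic function of $g$.

\begin{theorem}[Quadratic bound]\label{thm:quadratic}
For every $g\geqslant1$, each $p\in\mathcal P_g$ satisfies $p<g^2$.
\end{theorem}

For $g=2,3,6$, the largest primes below $g^2$ are $3,7,31$, and each of them
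lies in the corresponding $\mathcal P_g$ \cite[Theorem~1.2]{TF26a}. For large
$g$, only a prime field can come close to the bound. Write $\|x\|$ for the
distance from $x$ to the nearest integer.

\begin{theorem}[Extension fields]\label{thm:extension}
There is an absolute constant $C$ such that, if $f$ permutes
$\mathbb F_{p^m}$ and $m\geqslant2$, then
\begin{enumerate}
\item[(i)] $p\leqslant Cg^{3/2}$;
\item[(ii)] $p\leqslant Cg$ if $g\mid p+1$, or if $g\mid p^d-1$ for some
$1\leqslant d<m$;
\item[(iii)] $p\,\|p^d/g\|\leqslant Cg$ for every $d\geqslant0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Counting characteristics]\label{cor:count}
We have $|\mathcal P_g|=O(g)$. Moreover, fix $0<\delta<1$. For all but at most
$G^{1-\delta+o(1)}$ of the integers $g\leqslant G$, every permutation
binomial~\eqref{eq:f} with $m\geqslant2$ satisfies $p\leqslant g^{1+\delta}$.
\end{corollary}

For odd $p$ and any $m$, the binomial $X(X^{p-1}+a)$ permutes
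$\mathbb F_{p^m}$ when $-a$ is not a $(p-1)$-th power, and it has $p=g+1$. Thus
the order of magnitude in Theorem~\ref{thm:extension}(ii) is optimal. These
examples account for $\gg G/\log G$ values $g\leqslant G$, so the exponent
$1+\delta$ in Corollary~\ref{cor:count} cannot be replaced by $1$.

The finiteness theorem of Tang and Fan~\cite[Theorem~1.1]{TF26a} rests on
divisibility. If $6\nmid g$, every $p\in\mathcal P_g$ divides Wendt's
determinant, which gives $p\leqslant2^g-1$, with smaller exponential bounds in
some congruence classes \cite[Remark~2.4]{TF26a}. If $6\mid g$, every
$p\in\mathcal P_g$ above $2g+1$ divides a nonzero product of resultants.
Theorem~\ref{thm:quadratic} needs no such distinction. It also excludes the
pairs $(g,p)=(5,31),(7,127)$, which required computation in
\cite[Lemma~6.1]{TF26a}.

Quadratic bounds were known for $m=1$. Masuda and Zieve
\cite[Theorem~1.3]{MZ} obtained $p-1\leqslant g(g+1)$, and Ayad, Belghaba, and
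Kihel \cite[Theorem~1.7]{ABK14} obtained $p-1\leqslant g(g-1)$. Since
$g\mid p-1$ in that case, the latter result is exactly the case $m=1$ of
Theorem~\ref{thm:quadratic}. The existence theorem in~\cite{MZ} shows that
$p/g$ is unbounded over prime fields, so Theorem~\ref{thm:extension}(ii) has no
analogue for $m=1$ and $g\mid p-1$. A heuristic in~\cite{MZ} predicts
$p=O(g\log g)$ for $m=1$. We do not prove this, nor do we obtain $p=O(g)$ in
all cases with $m\geqslant2$. The constant $C$ is not computed.

The prime-field proofs find a power sum of $f$ whose expansion has a single
term. Over an extension field that term is usually divisible by $p$. We expand
multiplicative character sums instead, and find an expansion in which one
Jacobi sum has smaller $p$-adic valuation than all the others. Characters
whose exponent has one base-$p$ digit give Theorem~\ref{thm:quadratic}.
Exponents with two or three signed digits give Theorem~\ref{thm:extension}.

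The use of $p$-adic lifts of power sums goes back at least to
Wan~\cite{Wan93}. Such lifts occur in the classifications of the binomials
$X^r(X^{q_0-1}+a)$ over extensions of $\mathbb F_{q_0}$ by Fan~\cite{Fan26},
who also uses Farey sequences, and by Ni, Pang, Yu, and Yuan~\cite{NPYY26}, who
isolate one term by counting carries. Lemma~\ref{lem:valuation} is a variant of
that idea. For the exponent difference $2(q_0-1)$, see~\cite{TF26b}.

\section{The valuation obstruction}
From now on $f$ permutes $\mathbb F_q$. Then $g\geqslant2$ and $\gcd(r,g)=1$
\cite[Lemma~2.1]{TF26a}. Put $N=q-1$, $t=N/g$, and
\[
 H:=\{(i,k)\in(\mathbb Z/N\mathbb Z)^2:si+rk=0\}.
\]
We call $k$ the \emph{degree} of $h=(i,k)\in H$. The degrees that occur are the
multiples of $g$. The elements of a given degree form a coset of the subgroup
generated by $(t,0)$; we call it a \emph{fiber}.

For $0\leqslant e<m$, put
\[
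 x_e(h):=p^{m-1-e}i/N\in\mathbb R/\mathbb Z,
\]
and read the \emph{position} $e$ modulo $m$. Then
$x_{e-1}(h)=px_e(h)=x_e(ph)$, and $x_e$ maps each fiber bijectively onto a
coset of $g^{-1}\mathbb Z/\mathbb Z$. Writing $\{x\}$ for the fractional part,
we say that $h$ \emph{carries at $e$} if $\{x_e(h)\}>\{p^{m-1-e}k/N\}$. Let
$c(h)$ be the number of positions at which $h$ carries.

Let $\omega:\mathbb F_q^\times\to\overline{\mathbb Q}_p^\times$ be the
Teichm\"uller character, with all its powers extended by $0$ at $0$, and let
$v$ be the valuation with $v(p)=1$. Stickelberger's theorem
\cite[\S6.2]{Washington} states that, for $N\nmid j$, the Gauss sum
$\mathcal G(\omega^{-j})$ has valuation $\sum_{e=0}^{m-1}\{p^ej/N\}$. Define
\[
 J(i,k):=\frac1N\sum_{y\in\mathbb F_q^\times}\omega^k(1+y)\,\omega^{-i}(y).
\]
The substitution $y\mapsto y^p$ shows that $J(ph)=J(h)$.

\begin{lemma}[Valuation obstruction]\label{lem:valuation}
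On each fiber $\mathcal F$ of nonzero degree, $v(J(h))=c(h)$ and
\begin{equation}\label{eq:relation}
 \sum_{(i,k)\in\mathcal F}J(i,k)\,\omega(a)^{-i}=0.
\end{equation}
In particular, the minimum of $c$ on $\mathcal F$ is attained at least twice.
\end{lemma}
\begin{proof}
Let $k\ne0$ be the degree. Fourier inversion gives
$\omega^k(1+y)=\sum_iJ(i,k)\omega^i(y)$ for $y\ne0$. As $f$ permutes
$\mathbb F_q^\times$,
\[
 0=\sum_{x\ne0}\omega^k(f(x))
  =\omega^k(a)\sum_{i\bmod N}J(i,k)\,\omega(a)^{-i}\sum_{x\ne0}\omega(x)^{si+rk},
\]
and~\eqref{eq:relation} follows.

If $i=0$ or $i=k$, then $J(i,k)=-1/N$ is a unit and $(i,k)$ has no carries.
Otherwise
$NJ(i,k)=\pm\mathcal G(\omega^{-i})\mathcal G(\omega^k)/\mathcal G(\omega^{k-i})$,
so
\[
 v(J(i,k))=\sum_{e=0}^{m-1}
 \bigl(\{p^ei/N\}+1-\{p^ek/N\}-\{p^e(i-k)/N\}\bigr).
\]
A summand is $1$ if $\{p^ei/N\}>\{p^ek/N\}$ and is $0$ otherwise. Finally, a
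sum with a unique term of least valuation cannot vanish.
\end{proof}

We shall specify a degree by \emph{digits} $\kappa_e\in\mathbb Z$, of either
sign, with $k\equiv\sum_{e=0}^{m-1}\kappa_ep^e\pmod N$. Digits that are not
mentioned are zero. The real numbers
\[
 w_e:=\frac qN\sum_{j=0}^{m-1}\kappa_{e-j}\,p^{-j-1}
\]
satisfy $w_e\equiv p^{m-1-e}k/N\pmod1$ and $pw_e=\kappa_e+w_{e-1}$. An element
$h$ of degree $k$ is \emph{marked at $e$} if either
\[
 0<w_e<1\ \text{ and }\ x_e(h)\in[0,w_e]+\mathbb Z,
\]
or
\[
 -1<w_e<0\ \text{ and }\ x_e(h)\in(w_e,0)+\mathbb Z.
\]
For $0<w_e<1$ a mark means that $h$ does not carry at $e$, and for $-1<w_e<0$
it means that $h$ carries at $e$. Multiplication by $p$ shows that marks are
nested:
\begin{equation}\label{eq:nested}
 \begin{gathered}
 \text{if $\kappa_e=0$ and $0<|w_{e-1}|<1$,}\\
 \text{then an element marked at $e$ is marked at $e-1$.}
 \end{gathered}
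\end{equation}
Let $A(h)$ and $B(h)$ count the marks of $h$ at positions with $w_e>0$ and
$w_e<0$, respectively.

\begin{corollary}\label{cor:marks}
If $0<|w_e|<1$ for all $e$, then the maximum of $A-B$ on the fiber is attained
at least twice. In particular, the number of its elements with $A>B$ is
not~$1$.
\end{corollary}
\begin{proof}
The degree is nonzero, and $c(h)=\#\{e:w_e>0\}-A(h)+B(h)$.
\end{proof}

\section{One-digit degrees and the quadratic bound}
The next lemma is a form of the familiar fact that a short interval contains a
unique fraction of least denominator. We write $nI=\{nx:x\in I\}$.

\begin{lemma}\label{lem:interval}
Let $I=[\xi-\varepsilon,\xi]$ with $0<\varepsilon<1$.
\begin{enumerate}
\item[(i)] Let $0<j<n$ be integers. If $nI$ contains the integers $b,b+1$ and
$jI$ contains no integer, then $b-\lfloor j\xi\rfloor\in(n-j)I$.
\item[(ii)] For some integer $1\leqslant n\leqslant\lceil1/\varepsilon\rceil$,
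the interval $nI$ contains exactly one integer.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), put $u=\lfloor j\xi\rfloor$, so that $jI\subset(u,u+1)$. Then
$(n-j)(\xi-\varepsilon)<b-u$ and $(n-j)\xi>(b+1)-(u+1)$. For (ii), take the
least $n\geqslant1$ such that $nI$ contains an integer. If it contained two,
then $n>1$, and (i) with $j=1$ would contradict minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Suppose that $p>g^2$. Choose $h_*\in H$ of degree $g$ and $\xi\in\mathbb R$
with $x_0(h_*)=\xi/g$. Put $I=[\xi-\varepsilon,\xi]$, where
\[
 \varepsilon:=\frac{g^2p^{m-1}}{p^m-1}\leqslant\frac{g^2}{p-1}\leqslant1.
\]
Let $n\geqslant1$ satisfy $n\varepsilon<g$, and take the single digit
$\kappa_0=ng$. Then $w_e=n\varepsilon/(gp^e)\in(0,1)$ for $0\leqslant e<m$. On
the fiber of $nh_*$, the coordinate $x_0$ takes the values $(n\xi-\ell)/g$ with
$\ell\in\mathbb Z$. The elements marked at $0$ therefore correspond to the
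integers in $nI$. By~\eqref{eq:nested}, these are the elements with $A>0$,
while $B=0$ throughout. Corollary~\ref{cor:marks} shows that $nI$ does not
contain exactly one integer.

If $\varepsilon<1$, this contradicts Lemma~\ref{lem:interval}(ii), because
$\lceil1/\varepsilon\rceil\varepsilon<2\leqslant g$. If $\varepsilon=1$, then
$m=1$ and $N=g^2$, and the case $n=1$ forces $\xi\in\mathbb Z$. Hence
$(0,g)\in H$, so $g^2\mid rg$. This is impossible since $\gcd(r,g)=1$ and
$g\geqslant2$.
\end{proof}

We record one more property of one-digit degrees.

\begin{lemma}\label{lem:onedigit}
Let $m\geqslant2$ and $p>g$. If $\kappa_0$ is the only nonzero digit and
$0<w_0<1$, then no element of the fiber is marked at $1$.
\end{lemma}
\begin{proof}
Since $w_1<1/g$, at most one element is marked at $1$. By~\eqref{eq:nested}, it
would have $A\geqslant2$ and all the others would have $A\leqslant1$. As $B=0$,
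this contradicts Corollary~\ref{cor:marks}.
\end{proof}

\section{Two-digit degrees and the residues of \texorpdfstring{$p^d$}{powers of p}}
\label{sec:two}
Put $T:=p/g$, and let $\rho_d\in(-g/2,g/2]$ be the residue of $p^d$ modulo $g$.
In this section and the next we consider a sequence of permutation binomials
with $m\geqslant2$ and $T\to\infty$. By Theorem~\ref{thm:quadratic}, $g>T$, so
also $g\to\infty$. Asymptotic notation refers to this sequence, and we discard
initial terms or pass to subsequences when convenient. Congruences with no
stated modulus are taken modulo $1$. We use the elementary fact that
\begin{equation}\label{eq:steps}
 \|i\alpha\|\leqslant\delta<\tfrac14\ \text{ for }i=1,\ldots,L
 \quad\Longrightarrow\quad\|\alpha\|\leqslant\delta/L.
\end{equation}

Let $1\leqslant d<m$, where $d$ may vary along the sequence, and put
$\rho=\rho_d$, $\theta=\rho/g$, and $M=(p^d-\rho)/g$. To $(n,j)\in\mathbb Z^2$
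we attach the digits
\[
 \kappa_d=n,\qquad\kappa_0=-(n\rho+jg),
\]
which give the degree $(nM-j)g$. The quantities $W:=gw_d$ and $z:=-w_0$ are
linear forms in $(n,j)$:
\begin{equation}\label{eq:Wz}
 \begin{aligned}
 W&=\frac qN\Bigl(\frac nT-\frac{(j+n\theta)g^2}{p^{d+1}}\Bigr)
   =\frac nT+O\Bigl(\frac{|n|+|j|}{T^2}\Bigr),\\
 z&=\frac qN\Bigl(\frac{j+n\theta}T-\frac n{p^{m-d+1}}\Bigr)
   =\frac{j+n\theta}T+O\Bigl(\frac{|n|+|j|}{T^2}\Bigr).
 \end{aligned}
\end{equation}
Only pairs with $n,j=O(T)$ will occur. We have $w_e=-z/p^e$ for
$0\leqslant e<d$, and $w_e=W/(gp^{e-d})$ for $d\leqslant e<m$.

Choose $h_*$ of degree $g$ and $\gamma\in\mathbb R$ with $x_d(h_*)=\gamma/g$.
Put $\eta=M\gamma$ and $\sigma=M^2\gamma$. For $h$ in the fiber of $(n,j)$,
write $x_d(h)=U/g$, where $U\in\mathbb R$ is determined modulo $g$. Since
$x_0=p^dx_d=(M+\theta)U$, we obtain
\begin{equation}\label{eq:coords}
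 U\equiv n\eta-j\gamma,\qquad x_0(h)\equiv n\sigma-j\eta+\theta U.
\end{equation}
Every $U$ satisfying the first congruence occurs. For $0<W<g$, the elements
marked at $d$ correspond to the values $U\in[0,W]$. We call $h$ \emph{isolated}
if it is the only element of its fiber marked at $d$. Equivalently, $W>0$ and
$U$ can be chosen so that $U$ and $V:=W-U$ both lie in $[0,1)$.

\begin{lemma}[Isolated elements]\label{lem:isolated}
Let $h$ be isolated.
\begin{enumerate}
\item[(i)] If $0<z<1$, then $h$ is marked at $0$.
\item[(ii)] If $0<z<1/2$ and exactly two elements of the fiber of $(2n,2j)$ are
marked at $d$, then both are marked at $0$.
\item[(iii)] Let $h'$ be isolated in the fiber of $(n,j')$, and put
$z'=z(n,j')$. Suppose that $1<z<z'<2$, and that $x_0(h)$ and $x_0(h')$ have
representatives $x\in(-1,1-z)$ and $x'\in(-1,1-z')$. Then
$x-x'\notin[0,z'-z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
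(i) All other elements of the fiber have $A=0$. Thus
$1\leqslant A(h)\leqslant B(h)$ by Corollary~\ref{cor:marks}, and
\eqref{eq:nested} gives a mark at $0$.

(ii) Every mark of $h$ is a mark of $2h$. Conversely, let $2h$ be marked at
$e$, where $d<e<m$, and represent $x_e(2h)$ by $y\in[0,2W/(gp^{e-d})]$. The
numbers $p^{e-d}y$ and $2U/g$ are congruent and lie in $[0,1)$, so they are
equal. Hence $x_e(h)-U/(gp^{e-d})\in\mathbb R/\mathbb Z$ is killed by both $2$
and $p^{e-d}$. It is therefore zero, and $h$ is marked at $e$. Consequently
\[
 1\leqslant A(2h)=A(h)\leqslant B(h)\leqslant B(2h).
\]
Only the second element marked at $d$ could have $A>B$, and
Corollary~\ref{cor:marks} forbids this. So both elements have $B\geqslant1$.

(iii) Since $\{x_0(h)\}=1+x<2-z=\{w_0\}$, the element $h$ does not carry at
$0$. It does not carry at $d$, whereas all other elements of its fiber carry at
each of $d,\ldots,m-1$. By Lemma~\ref{lem:valuation}, $h$ must carry at one of
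$1,\ldots,d-1$. Thus $d\geqslant2$, and by~\eqref{eq:nested}, $x_1(h)$ has a
representative in $(-z/p,0)$. The only representative of $px_1(h)=x_0(h)$ in
$(-z,0)$ is $x$, so $x_1(h)\equiv x/p$. Likewise $x_1(h')\equiv x'/p$. Now the
degree of $h-h'$ has the single digit $\kappa_0=(j'-j)g$, with
$w_0=z'-z\in(0,1)$, and $x_1(h-h')\equiv(x-x')/p$. The assertion follows from
Lemma~\ref{lem:onedigit}.
\end{proof}

\begin{lemma}\label{lem:endpoint}
Suppose that $2\eta\equiv(2\lambda+o(1))/T$ for a fixed $\lambda\in[0,1]$, and
that either $\rho=1$ or $2\gamma\equiv o(1/T)$. Then $\lambda\in\{0,1\}$.
\end{lemma}
\begin{proof}
Assume $0<\lambda<1$, and fix an even $n=T+O(1)$. For each even $j=O(T)$,
consider the element of the fiber of $(n,j)$ with $0\leqslant U<1$. We have
$W=1+o(1)$ and $U\equiv\lambda-j\gamma+o(1)$. So this element is isolated
whenever $\|\lambda-j\gamma\|$ is bounded away from zero.

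Under either hypothesis, $\theta U=\theta\lambda+o(1)$. Also
$j\eta\equiv\lambda(z-\theta)+o(1)$. Thus~\eqref{eq:coords} gives
$x_0\equiv n\sigma+2\theta\lambda-\lambda z+o(1)$. Some even $j$ gives an
isolated element with $0<z=o(1)$: if $\rho=1$ we take $j=0$, and under the
other hypothesis all our elements are isolated. Lemma~\ref{lem:isolated}(i)
then shows that $n\sigma+2\theta\lambda\equiv o(1)$. Hence, for all even
$j=O(T)$,
\[
 x_0\equiv-\lambda z+o(1).
\]

Fix two disjoint closed intervals $K,K'$ of positive length inside
$(1,1/\max(\lambda,1-\lambda))$, with $K$ to the left of $K'$. On both we have
$1<z<2$ and $-1<-\lambda z<1-z$. There are $\gg T$ consecutive even $j$ with
$z\in K$. If $\|\lambda-j\gamma\|=o(1)$ uniformly for these $j$, then
$2\gamma\equiv o(1/T)$ by~\eqref{eq:steps}, and so $\|\lambda\|=o(1)$, which is
false. Along a subsequence there is therefore an isolated element with
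$z\in K$, and likewise one with $z'\in K'$. Their representatives satisfy
$x-x'=\lambda(z'-z)+o(1)$, contrary to Lemma~\ref{lem:isolated}(iii).
\end{proof}

\begin{proposition}[Small residues]\label{prop:small}
For $m\geqslant2$ and $1\leqslant d<m$, the number $T\|p^d/g\|$ is bounded by
an absolute constant.
\end{proposition}
\begin{proof}
Otherwise there is a sequence with $T|\theta|\to\infty$, and hence
$T\to\infty$. By~\eqref{eq:coords},
\[
 \varphi(n,j):=2(n\eta-j\gamma)-W(n,j)\equiv U-V
\]
defines a homomorphism $\mathbb Z^2\to\mathbb R/\mathbb Z$. We claim that, if
$0<W<2$ and $0<z<|\theta|/2$, then
\begin{equation}\label{eq:balance}
 \|\varphi\|\leqslant|W-1|,\quad\text{with strict inequality when }W<1.
\end{equation}
Take the element with $0\leqslant U<1$. If $V<0$, then $W<U<1$, so
$|U-V-1|<1-W$. If $V\geqslant1$, then $0\leqslant U\leqslant W-1$, so
$|U-V+1|\leqslant W-1$. In the remaining case the element is isolated, and the
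fiber of $(2n,2j)$ has $1+\lfloor2U\rfloor+\lfloor2V\rfloor$ elements marked at
$d$. If there were exactly two, their coordinates $x_0$ would differ by
$\theta$ and would both lie in $(-2z,0)+\mathbb Z$, by
Lemma~\ref{lem:isolated}(ii). This is impossible since
$2z<|\theta|\leqslant1/2$. So either $U,V<1/2$, which gives $|U-V|<1-W$, or
$U,V\geqslant1/2$, which gives $|U-V|\leqslant W-1$. This
proves~\eqref{eq:balance}.

By~\eqref{eq:Wz}, there are $\gg T|\theta|$ consecutive $j$ for which
\eqref{eq:balance} applies to both $n=\lfloor T\rfloor$ and
$n=\lfloor T\rfloor+1$. At these pairs $\|\varphi\|=O(1/T)$. Taking differences
and using~\eqref{eq:steps}, we find
\[
 \varphi(1,0)\equiv\alpha/T,\qquad\varphi(0,1)\equiv\beta/T,
 \qquad\alpha=O(1),\quad\beta=o(1).
\]
We may assume that $\alpha\to\alpha_0$. The real linear form
$\Phi:=(\alpha n+\beta j)/T$ lifts $\varphi$, and $\Phi=\alpha_0W+o(1)$. For
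each $W_0\in(0,2)$ there are pairs with $W\to W_0$ and $0<z=O(1/T)$. Thus
$\|\alpha_0W_0\|\leqslant|W_0-1|$. Taking $W_0=1$, and then $W_0$ close to $1$,
gives $\alpha_0\in\{-1,0,1\}$.

Suppose that $\alpha_0=\pm1$, and put $\Psi=\alpha_0\Phi=W+o(1)$. Choose
$(n,j)$ with $W\to2/3$ and $0<z=O(1/T)$. At $(n,j)$, inequality
\eqref{eq:balance} reads $1-\Psi<1-W$. At $(2n,2j)$ it reads
$2\Psi-1\leqslant2W-1$. These are incompatible.

Hence $\alpha_0=0$. By~\eqref{eq:Wz} this means that $2\eta\equiv(1+o(1))/T$
and $2\gamma\equiv o(1/T)$, which contradicts Lemma~\ref{lem:endpoint} with
$\lambda=1/2$.
\end{proof}

\section{The residues \texorpdfstring{$1$ and $-1$}{1 and -1}}
When $\rho_d=\pm1$, Proposition~\ref{prop:small} gives nothing beyond
Theorem~\ref{thm:quadratic}. The following two propositions cover these
residues.

\begin{proposition}\label{prop:plus}
If $g\mid p^d-1$ for some $1\leqslant d<m$, then $T$ is bounded by an absolute
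constant.
\end{proposition}
\begin{proof}
Suppose that $T\to\infty$. The set
$\mathcal D:=\{d\in\mathbb Z/m\mathbb Z:\rho_d=1\}$ is a nonzero subgroup. For
nonzero $d\in\mathcal D$ we use the notation of Section~\ref{sec:two}, with
$\theta=1/g$, and write $\eta_d$ for $\eta$. Thus $gx_d\equiv\eta_d$ on the
fiber of degree $p^d-1$.

\emph{Step 1: $2\sigma\equiv O(1/p)$.}
Put $\varepsilon=W(1,0)=(1+o(1))/T$ and $I=[\eta-\varepsilon,\eta]$. In the
fiber of $(n,0)$, the elements marked at $d$ correspond to the integers in
$nI$, and $z=(1+o(1))W/g$. Let $n_*\asymp T$ be least such that $n_*I$ contains
two integers. If $0<n<n_*$ and $nI$ contains an integer, the corresponding
element is isolated. Lemma~\ref{lem:isolated}(i) and~\eqref{eq:coords} then
give $n\sigma\equiv O(1/g)$.

By Lemma~\ref{lem:interval}(i), for $0<n<n_*$ one of $nI$ and $(n_*-n)I$
contains an integer. So all $n\sigma$ with $0\leqslant n\leqslant n_*$ lie in
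two arcs of length $O(1/g)$, around $0$ and $n_*\sigma$. Two of
$0,\sigma,2\sigma$ lie in the same arc, whence $2\sigma\equiv O(1/g)$. The even
multiples of $\sigma$ can pass from the first arc to the second only if the
arcs are within $O(1/g)$ of each other. Thus $n\sigma\equiv O(1/g)$ for all
even $0\leqslant n\leqslant n_*$, and~\eqref{eq:steps} gives
$2\sigma\equiv O(1/(gT))=O(1/p)$.

\emph{Step 2: there are $\lambda_d\in\{0,1\}$ such that, uniformly in $d$,}
\begin{equation}\label{eq:lambda}
 2\eta_d\equiv(2\lambda_d+o(1))/T.
\end{equation}
It suffices to show that every sequence of choices of $d$ has a subsequence
on which this holds. By Lemma~\ref{lem:endpoint}, we only need $2\eta$ to have
a representative in $[-o(1/T),(2+o(1))/T]$. This is clear if $I$ contains an
integer, so assume that it does not.

Fix $1\leqslant j\leqslant T/10$, and count the integers in $[U-W,U]$, where
$U=n\eta-j\gamma$. This is the number of elements marked at $d$. When $n$
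increases by $1$, the endpoints move by $\eta-\varepsilon$ and $\eta$. These
lie strictly between the same two consecutive integers, so the count increases
by at most $1$. The count is at most $1$ at $n=\lfloor T/2\rfloor$ and at least
$1$ at $n=\lfloor2T\rfloor$. Hence some $n$ in this range gives an isolated
element. By Lemma~\ref{lem:isolated}(i), \eqref{eq:coords}, and Step~1,
\[
 2j\eta\in[-o(1),\,2j/T+o(1)]+\mathbb Z\qquad(1\leqslant j\leqslant T/10).
\]
The case $j=1$ gives a representative $\mu=o(1)$ of $2\eta$. Its successive
multiples $j\mu$ cannot leave $[-o(1),1/5+o(1)]$, and $j=\lfloor T/10\rfloor$
gives the required bound on $\mu$.

\emph{Step 3: $\lambda_d+\lambda_{-d}=1$.}
If $h$ has degree $p^d-1$, then $-p^{m-d}h$ has degree $p^{m-d}-1$, and
$x_{m-d}(-p^{m-d}h)=-x_0(h)$. By~\eqref{eq:coords},
$\eta_{-d}\equiv-g\sigma-\eta_d$. Together with Step~1 and~\eqref{eq:lambda},
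this yields $2\sigma\equiv-2(\lambda_d+\lambda_{-d}+o(1))/p$.

Suppose that $\lambda_d=\lambda_{-d}=\lambda$ along a subsequence. On the fiber
of $(n,0)$, with $n$ even, we then have
\[
 x_0\equiv(U-2\lambda W+o(1))/g.
\]
Choose an even $n$ with $W\to2/3$, and let $h$ be the element with
$U=2\lambda/3+o(1)$. In the fiber of $(2n,0)$ we have $W\to4/3$ and
$z=(4/3+o(1))/g$. Apart from $2h$, exactly one element $h'$ of this fiber is
marked at $d$. It has $U\to1$ if $\lambda=0$, and $U\to1/3$ if $\lambda=1$.
Accordingly $x_0(h')$ is $(1+o(1))/g$ or $(-7/3+o(1))/g$, so $h'$ is not marked
at $0$. If $2h$ is not marked at $d$, then $h'$ is isolated, contrary to
Lemma~\ref{lem:isolated}(i). If $2h$ is marked at $d$, then $h$ is isolated,
contrary to Lemma~\ref{lem:isolated}(ii).

\emph{Step 4: a degree with three digits.}
For distinct $e,e'\in\mathcal D$, write $e\to e'$ if $\lambda_{e-e'}=1$. By
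Step~3 this defines a tournament. It is invariant under translation, so every
vertex has an outgoing edge. A shortest directed cycle is then a triangle
$e_1\to e_2\to e_3\to e_1$. Take the digits $4,-2,-2$ at $e_1,e_2,e_3$. They
sum to zero, so for each $e\in\{e_1,e_2,e_3\}$ the degree is
$-\sum_{e'\ne e}\kappa_{e'}p^{e'}(p^{e-e'}-1)$ modulo $N$. On its fiber,
therefore, $gx_e\equiv-\sum_{e'\ne e}\kappa_{e'}\eta_{e-e'}$.
By~\eqref{eq:lambda}, up to errors $o(1/T)$,
\[
 (gx_{e_1},gx_{e_2},gx_{e_3})\equiv\frac{(2,2,-4)}T,\qquad
 (gw_{e_1},gw_{e_2},gw_{e_3})=\frac{(4,-2,-2)}T.
\]
Exactly one element is marked at $e_1$, and none is marked at $e_2$ or $e_3$.
By~\eqref{eq:nested}, exactly one element has $A>B$. This contradicts
Corollary~\ref{cor:marks}.
\end{proof}

In the next case we use the full relation~\eqref{eq:relation}, in which
Frobenius pairs off equal Jacobi sums.

\begin{proposition}\label{prop:minus}
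If $m=2$ and $g\mid p+1$, then $T$ is bounded by an absolute constant.
\end{proposition}
\begin{proof}
Suppose that $T\to\infty$. As $\gcd(s,p-1)=\gcd(g,p-1)$ divides $2$, there is
an integer $i_0$ with $si_0+2r\equiv0\pmod{p-1}$. Put
$\xi=gi_0/(p-1)$, $\varepsilon=2g/(p-1)$, and $I=[\xi-\varepsilon,\xi]$. For an
integer $n$ with $0<n\varepsilon<3$, the fiber of degree $2n(p+1)$ consists of
\[
 h_\ell:=n(p+1)(i_0,2)-\ell(t,0),\qquad\ell\bmod g.
\]
We have $ph_\ell=h_{-\ell}$, $x_1(h_\ell)=(n\xi-\ell)/g$, and
$x_0(h_\ell)=x_1(h_{-\ell})$. The digits $\kappa_0=\kappa_1=2n$ give
$w_0=w_1=n\varepsilon/g$. Thus $J(h_\ell)=J(h_{-\ell})$. Moreover,
$c(h_\ell)\leqslant1$ if $\ell$ or $-\ell$ lies in $nI+g\mathbb Z$, and
$c(h_\ell)=2$ otherwise.

With $\zeta=\omega(a)^t$, relation~\eqref{eq:relation} becomes
$\sum_\ell J(h_\ell)\zeta^\ell=0$. Call an integer $\ell$ \emph{inert} if
$\zeta^{2\ell}=-1$, and \emph{active} otherwise. The inert terms cancel in
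pairs $\pm\ell$. For active $\ell$, the number $\zeta^\ell+\zeta^{-\ell}$ is a
unit, since $p\nmid2g$. If $nI$ contained exactly one active integer $\ell$,
the classes $\pm\ell$ would make a total contribution of valuation at most $1$,
and every other active term would have valuation $2$. This is impossible, so
it suffices to find such an $n$.

If no integer is inert, apply Lemma~\ref{lem:interval}(ii) to $I$. Otherwise
the inert integers are the odd multiples of some $\nu\geqslant1$. If $\nu=1$,
apply that lemma to $\frac12I$. Suppose $\nu\geqslant2$, and let
$n\leqslant\lceil2/\varepsilon\rceil$ be least such that $nI$ contains an
active integer. Assume that it contains two. Then it contains consecutive
integers $b,b+1$, and $n\geqslant1/\varepsilon\geqslant6$.

Since one of $\ell,2\ell$ is always active, $jI$ contains no integer for
$1\leqslant j<n/2$. By Lemma~\ref{lem:interval}(i) and the minimality of $n$,
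each $b-\lfloor j\xi\rfloor$ with $1\leqslant j<n/2$ is inert. The successive
differences of these $\lfloor j\xi\rfloor$ are therefore divisible by $2\nu$.
They lie in $\{\lfloor\xi\rfloor,\lfloor\xi\rfloor+1\}$, so they all equal one
multiple $F$ of $2\nu$. Replacing $I$ by $I-F$ or $F-I$ does not change the
number of active integers in any $jI$. After this replacement we may assume
that $jI\subset(0,1)$ for $1\leqslant j<n/2$. Taking $j\geqslant n/3$ gives
$nI\subset(0,3)$, so $1,2\in nI$. Then $1\in(n-1)I$ by
Lemma~\ref{lem:interval}(i). As $1$ is active, this contradicts the minimality
of $n$.
\end{proof}

\section{Extension-field bounds and counting}
\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Part (iii) depends only on $d$ modulo $m$. It is Proposition~\ref{prop:small}
if $m\nmid d$, and it follows from Theorem~\ref{thm:quadratic} if $m\mid d$.

Part (ii) follows from Propositions~\ref{prop:plus} and~\ref{prop:minus}; if
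$g\mid p+1$ and $m>2$, use the former with $d=2$.

For (i), we may assume by (ii) that $\rho_1\ne\pm1$. The integer
$\rho_1\rho_{m-1}$ is congruent to $1$ modulo $g$ but is not equal to $1$.
Hence (iii) gives
\[
 g-1\leqslant|\rho_1\rho_{m-1}|\ll(g^2/p)^2,
\]
that is, $p\ll g^{3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
A prime arising from $m=1$ is congruent to $1$ modulo $g$, so there are at most
$g$ of these by Theorem~\ref{thm:quadratic}. There are also at most $g$ primes
below $g$. By Theorem~\ref{thm:extension}, every other $p\in\mathcal P_g$ has
the form $ug+\rho_1$ with $1\leqslant u\ll\sqrt g$ and $|\rho_1|\ll g/u$. By
the Brun--Titchmarsh inequality~\cite{MV73}, an interval of length
$y\geqslant2$ contains $O(y/\log y)$ primes. Therefore
\[
 |\mathcal P_g|\ll g+\sum_{1\leqslant u\ll\sqrt g}\frac g{u\log g}\ll g.
\]

For the second assertion, fix an integer $L>1/\delta$. Suppose that
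$m\geqslant2$, that $p>g^{1+\delta}$, and that $g$ is large in terms of
$\delta$. Theorem~\ref{thm:extension} gives $|\rho_1|\geqslant2$ and
$|\rho_d|\leqslant Cg^{1-\delta}$ for all $d$. The matrix
$(\rho_{d+e})_{0\leqslant d,e<m}$ is congruent modulo $g$ to the rank-one
matrix $(p^dp^e)$, so its $L\times L$ minors are divisible by $g^{L-1}$. Their
absolute values are at most $L!\,C^Lg^{L-L\delta}<g^{L-1}$, so they vanish.

The rows thus span a rational vector space of dimension less than $L$, on which
the cyclic shift acts with finite order. The eigenvalues of the shift are roots
of unity of degree less than $L$, so its order divides an integer $D$ depending
only on $L$. It follows that $\rho_D=\rho_0=1$. Hence $g$ divides the nonzero
integer $\rho_1^D-1$. For $g\leqslant G$ there are $O(G^{1-\delta})$ possible
values of $\rho_1$, and each $\rho_1^D-1$ has at most $G^{o(1)}$ divisors. This
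gives the stated count.
\end{proof}

\end{document}
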